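\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}_3}
\newcommand{\cN}{\mathcal{N}_4^*}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{Res}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Classification of visible tricorns]{Classification of visible tricorns in two real slices of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

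\begin{document}

\begin{abstract}
Lodge and Mukherjee proved that the family of real quartic Newton maps and the family of antipode-preserving cubic maps each contain infinitely many invisible Tricorn components. We determine exactly which components are invisible. In the cubic family, every bounded Tricorn component is invisible. In the Newton family, the visible components are classified by symmetric periodic angles of the doubling map, and we count those of each period with one and with two visible boundary arcs. None has three. We also show that, in both families, the number of invisible components of period $2m$ near any given Tricorn component is eventually at least $(d-\epsilon)^m$, where $d$ is the degree.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Milnor observed in \cite{M1,M2} that a family of rational maps tends to contain sets resembling the Tricorn when its two free critical points are exchanged by an antiholomorphic symmetry. This paper concerns the way these sets are attached to the rest of the hyperbolic locus, in the two families studied by Lodge and Mukherjee \cite{LM}.

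The first family, $\cN$, consists of the Newton maps
$$N_a(z)=z-\frac{P_a(z)}{P_a'(z)},\qquad P_a(z)=(z^2-1)(z-a)(z-\bar a),$$
where $a$ ranges over the subset $\cU=\{a\in\bH: 2\im(a)^2-\re(a)^2>2\}$ of the upper half-plane $\bH$. These maps commute with $\iota(z)=\bar z$. The roots of $P_a$ are critical fixed points, and $\iota$ exchanges the other two critical points. The second family, $\cA$, is due to Bonifant, Buff and Milnor \cite{BBM1}. It consists of the maps
$$f_q(z)=z^2\frac{q-z}{1+\bar qz},\qquad q\in\C,$$
which commute with $\eta(z)=-1/\bar z$ and have critical fixed points at $0$ and $\infty$.

In either family, a \emph{Tricorn component} is a hyperbolic component on which both free critical points are attracted to one symmetric cycle of even period $2n$. Its boundary is made of three parabolic arcs together with cusps. The Tricorn components of $\cN$ are bounded. The family $\cA$ has bounded ones and also unbounded ones, called \emph{tongues}. Near its ends, a bounded parabolic arc borders on components with two attracting cycles of period $2n$. The arc is \emph{invisible} if its middle, non-bifurcating part meets the closure of no other hyperbolic component. A bounded Tricorn component is \emph{invisible} if all three of its arcs are, and \emph{visible} otherwise.

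The main theorems of \cite{LM} are existence results. For every $n>1$ they give one component $H^{(n)}$ of period $2n$ in $\cN$ with two visible arcs and one invisible arc. They also show that the bounded arc of a tongue is invisible. Near each of these invisible arcs they find infinitely many capture components and infinitely many invisible Tricorn components, which for $\cA$ settled a conjecture from \cite{BBM3}. More recently, Inou and Kawahira \cite{IK} treated a related question for the Tricorn itself, and found infinitely many components of odd period that are accessible from its complement. We know of no further work on visibility in $\cN$ or $\cA$.

We decide the visibility of every bounded Tricorn component in both families. For $n\geq1$, let
$$\Theta_n=\{\theta\in(0,\tfrac12):\ \theta\text{ has exact period $2n$ under doubling, and } 2^n\theta\equiv-\theta \bmod 1\}.$$
Call $\theta\in\Theta_n$ \emph{minimal} if it is the smallest element of its orbit in $(0,1)$. With $\mu$ the M\"obius function, put
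$$s_n=\frac1{2n}\sum_{k\mid n,\ k\text{ odd}}\mu(k)\,2^{n/k},$$
so that $(s_n)=(1,1,1,2,3,5,9,\dots)$. Let $\cH_1$ and $\cH_{-1}$ be the principal components of $\cN$, on which the free critical points lie in the immediate basin of $1$ and of $-1$ respectively. Write $H^*$ for the image of $H$ under $a\mapsto-\bar a$.

\begin{theorem}[Visible Tricorn Components in $\cN$]\label{thm_newton}
Let $n\geq1$. There is a bijection $\theta\mapsto H_\theta$ from $\Theta_n$ onto the set of Tricorn components of period $2n$ having a parabolic arc that meets $\partial\cH_1$. Moreover:
\begin{enumerate}
\item if $\theta$ is minimal, then $H_\theta=H_\theta^*$, and this component has exactly two visible arcs;
\item if $\theta$ is not minimal, then $H_\theta$ and $H_\theta^*$ have exactly one visible arc each;
\item every other Tricorn component of period $2n$ is invisible.
\end{enumerate}
Exactly $s_n$ components of period $2n$ have two visible arcs, exactly $2(n-1)s_n$ have one, and none has three.
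\end{theorem}

The component $H^{(n)}$ of \cite{LM} corresponds to the single angle $\theta=1/(2^n+1)$.

\begin{theorem}[All Bounded Tricorn Components in $\cA$ are Invisible]\label{thm_cubic}
Every bounded parabolic arc on the boundary of a Tricorn component of $\cA$ is invisible. In particular, every bounded Tricorn component of $\cA$ is invisible.
\end{theorem}

Thus every Tricorn component in either family has an invisible bounded arc. The third theorem extends the accumulation statements of \cite{LM} to all such arcs and makes them quantitative. Let $d=4$ for $\cN$ and $d=3$ for $\cA$.

\begin{theorem}[Exponentially Many Invisible Tricorn Components]\label{thm_count}
Let $\cC$ be an invisible bounded arc of a Tricorn component in either family. Let $\cW$ be a neighborhood of the parameter of critical Ecalle height zero on $\cC$, and let $1<\kappa<d$. Then for every sufficiently large $m$, the set $\cW$ contains the centers of at least $\kappa^m$ invisible bounded Tricorn components of period $2m$. It also contains the centers of infinitely many capture components.
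\end{theorem}

In particular, in $\cN$ the ratio of visible to invisible components of period $2m$ is eventually smaller than $(2-\epsilon)^{-m}$, for every $\epsilon\in(0,1)$.

The paper is organized as follows. Section~\ref{sec_background} states the facts we take from \cite{LM,BBM1}, and Section~\ref{sec_criterion} reduces visibility of arcs to a question in the dynamical plane. Part~\ref{part_newton} treats $\cN$. There we attach an invariant tree to each visible center, show that the tree depends on a single angle, and realize every angle using Thurston's theorem. Part~\ref{part_cubic} treats $\cA$. Part~\ref{part_count} proves Theorem~\ref{thm_count} by combining parabolic implosion with a horseshoe of nearly maximal entropy.

\section{Tricorn components and their boundaries}\label{sec_background}

When an argument applies to both families, we write $f_\lambda$ for the map and $\sigma\in\{\iota,\eta\}$ for its symmetry. The free critical points are $c_\lambda$ and $\sigma(c_\lambda)$, with $c_\lambda\in\bH$ in the Newton case. The immediate basin $B_r$ of a critical fixed point $r$ is called a \emph{fixed basin}.

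There are four kinds of hyperbolic components \cite[\S\S3, 8]{LM}. On a \emph{principal} component, $c_\lambda$ lies in a fixed basin. On a \emph{capture} component, it enters a fixed basin after a positive number of steps. On a \emph{Mandelbrot} component, there are two attracting cycles of period greater than one, exchanged by $\sigma$. The remaining ones are the Tricorn components. A hyperbolic component contains at most one postcritically finite parameter, its \emph{center}, and every Tricorn component has a center.

Let $H$ be a Tricorn component of period $2n$. For $\lambda$ in $H$ or on one of its arcs, let $U_0$ be the Fatou component containing $c_\lambda$, and put
$$U_i=f_\lambda^i(U_0)\quad(i\in\Z/2n),\qquad g=g_\lambda=\sigma\circ f_\lambda^n .$$
Then $\sigma(U_i)=U_{i+n}$ and $g^2=f_\lambda^{2n}$. The map $g:U_0\to U_0$ is antiholomorphic of degree two.

\begin{proposition}[Parabolic Arcs; {\cite[\S\S4, 6.2, 9]{LM}}]\label{prop_arcs}\
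\begin{enumerate}
\item The boundary of $H$ consists of three arcs $\cC_1,\cC_2,\cC_3$ of simple parabolic parameters, and of cusps.
\item For $\lambda\in H\cup\cC_1\cup\cC_2\cup\cC_3$, the boundary $\partial U_0$ is a Jordan curve carrying exactly three fixed points $p_1,p_2,p_3$ of $g$. They move continuously, and the topological structure of the Julia set does not change. On $\cC_k$, the point $p_k$ is a double fixed point of $f_\lambda^{2n}$.
\item Each arc is parametrized injectively as $\lambda(h)$, $h\in\R$, by the critical Ecalle height. There are quasiconformal conjugacies $\phi_h$ from $f_{\lambda(0)}$ to $f_{\lambda(h)}$ that commute with $\sigma$, are continuous in $h$, and satisfy $\phi_0=\mathrm{id}$. Their Beltrami coefficients are real-analytic in $h$.
\end{enumerate}
\end{proposition}

Here Fatou coordinates are normalized to conjugate $g$ to $\zeta\mapsto\bar\zeta+\frac12$. The \emph{Ecalle height} is $\im\zeta$, the \emph{equator} is the curve of height zero, and the critical Ecalle height is the height of $c_\lambda$.

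\begin{definition}[Roots, Co-roots and Visibility]
The point $p_k$ is a \emph{root} if it lies on $\partial U_i$ for some $i\neq0$, and a \emph{co-root} otherwise. A co-root is \emph{visible} if it lies on the boundary of some Fatou component different from $U_0$.

Suppose that $p_k$ is a co-root. A parameter of $\cC_k$ is \emph{bifurcating} if it lies on the boundary of a Mandelbrot component of period $2n$. The parameters near $\lambda(0)$ are not bifurcating \cite[\S\S6.2, 10]{LM}, and the maximal open sub-arc around $\lambda(0)$ with this property is the \emph{non-bifurcating sub-arc}. The arc $\cC_k$ is \emph{visible} if this sub-arc meets the closure of a hyperbolic component different from $H$.
\end{definition}

\begin{proposition}[Co-roots; {\cite[Proposition 4.10, Lemmas 6.1, 6.3, 6.9, and \S9]{LM}}]\label{prop_coroots}\
\begin{enumerate}
\item In $\cN$, and on the bounded Tricorn components of $\cA$, all three points $p_k$ are co-roots.
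\item A tongue has one co-root, which corresponds to its only bounded arc. Its roots form a cycle of period $2n$, at whose points the sets $\overline{U_i}$ are joined into a ring separating $0$ from $\infty$.
\item A co-root is visible if and only if it lies on $\partial B_1\cup\partial B_{-1}$ (in $\cN$), or on $\partial B_0$ (in $\cA$). Whether it lies on the boundary of a given fixed basin is independent of $\lambda\in H\cup\cC_1\cup\cC_2\cup\cC_3$.
\item In $\cN$, if $p_k\in\partial B_{\pm1}$, then the parameter of height zero on $\cC_k$ lies on $\partial\cH_{\pm1}$. In particular, $\cC_k$ is visible.
\end{enumerate}
\end{proposition}

The description of tongues and bounded components of $\cA$ goes back to \cite{BBM3}.

\section{Invisible co-roots and invisible arcs}\label{sec_criterion}

In this section, $\lambda_*$ lies on an arc of $H$, and the parabolic point $x_0\in\partial U_0$ of $f=f_{\lambda_*}$ is a co-root. The points $x_i=f^i(x_0)$ therefore form a cycle of exact period $2n$. By the \emph{complexified family} we mean the holomorphic family obtained by treating $\lambda$ and $\bar\lambda$ as independent variables.

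We first describe the two sides of the arc. The proof uses Epstein's method of pushing forward quadratic differentials \cite{E}.

\begin{lemma}[Transversality]\label{lem_trans}
Near $\lambda_*$ there is a real-analytic real function $\delta$, with $\delta(\lambda_*)=0$ and $d\delta\neq0$, that has the following properties. The two fixed points of $f_\lambda^{2n}$ near $x_0$ coincide if and only if $\delta=0$. They are exchanged by $g_\lambda$ if $\delta<0$. The set $\{\delta>0\}$ is contained in $H$.

Moreover, if $V\neq H$ is a Tricorn or Mandelbrot component with $\lambda_*\in\overline V$, then $V$ is a Mandelbrot component of period $2n$.
\end{lemma}

\begin{proof}
Put $\alpha_i=1/(f^i)'(x_0)$. This sequence has period $2n$. A variation $\dot f$ of $f$ changes $f^{2n}(x_0)$ to first order by
$$L(\dot f)=\sum_{i\in\Z/2n}\alpha_i\frac{\dot f(x_i)}{f'(x_i)}.$$
The functional $L$ vanishes on infinitesimal conjugacies $\dot f=v\circ f-f'v$. We claim that it does not vanish on the tangent space of the complexified family. Suppose that it does. Define
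$$\rho=\frac{P_a''}{P_a}\quad\text{in }\cN,\qquad \rho(z)=\frac{2q+(|q|^2-3)z-2\bar qz^2}{z}\quad\text{in }\cA .$$
The finite zeros of $\rho$ are the free critical points. Set
$$S(z)=\sum_i\frac{\alpha_i}{\rho(x_i)(z-x_i)},\qquad Q=\rho S\,dz^2\neq0.$$

In $\cN$, let $r_j$ be the roots of $P_a$ and let $\Lambda=P_a'/P_a$. Then $f=z-1/\Lambda$, $\rho=\Lambda'+\Lambda^2$ and $f'=\rho/\Lambda^2$. The parameters and the affine conjugacies together move the four roots arbitrarily, and $\dot f/f'=\rho^{-1}\sum_j\dot r_j(z-r_j)^{-2}$. Hence $S'(r_j)=0$ for all $j$.

In $\cA$, the two parameters and the conjugacies by scalings give
$$\frac{\dot f}f=\frac1{q-z},\qquad \frac{-z}{1+\bar qz},\qquad \frac{q-2z-\bar qz^2}{(q-z)(1+\bar qz)}.$$
These functions are linearly independent. The corresponding functions $\dot f/f'$ therefore span the space of all $R/\rho$, with $R$ a polynomial of degree at most two. Hence $S=O(z^{-4})$ at infinity.

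In both cases $\rho S=O(z^{-3})$, so $Q$ has at most simple poles on the sphere. The same is then true of its push-forward $f_*Q$. At a finite point $w$, the coefficient of $f_*Q$ has residue $\sum_{f(z)=w}\res_z(\rho S/f')$. The function $\rho S/f'$ is holomorphic at the free critical points, and has residue $\alpha_{i+1}$ at $x_i$. So $Q-f_*Q$ can have poles only at the critical fixed points and at $\infty$. In $\cN$, its coefficient has residue
$$\res_{r_j}\big((\rho-\Lambda^2)S\big)=\res_{r_j}(\Lambda'S)=-S'(r_j)=0$$
at $r_j$. In both families $Q-f_*Q$ thus has at most two poles, all simple, and so it vanishes.

It follows that $\int_E|Q|\leq\int_{f^{-1}(E)}|Q|<\infty$ for every Borel set $E$. Take for $E$ the complement of a small disk around a critical fixed point. Then $f^{-1}(E)\subset E$, and the difference has interior. This contradiction proves the claim.

By Weierstrass preparation, in the complexified family $f_\lambda^{2n}(z)-z$ is a unit times $(z-b(\lambda))^2-\Delta(\lambda)$. The claim says that $d\Delta\neq0$. Let $\nu_\pm$ be the multipliers of the two fixed points, and put $\delta=(\nu_+-\nu_-)^2$. Then $\delta$ is a unit times $\Delta$, and
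\begin{equation}\label{eq_mult}
\nu_\pm=1\pm\tfrac12\sqrt\delta+O(\delta).
\end{equation}
Our parameter plane is a real form of the complexified family, so $d\delta\neq0$ on it as well. There $g_\lambda$ permutes the two fixed points. If it fixes them, then $\nu_\pm$ are real. If it exchanges them, then $\nu_-=\overline{\nu_+}$. So $\delta$ is real, and when $\delta\neq 0$ the two cases correspond to $\delta>0$ and $\delta<0$. In a suitable neighborhood of $\lambda_*$ the set $\{\delta>0\}$ is connected, and by \eqref{eq_mult} it lies in one Tricorn component.

Finally, let $V$ be a Tricorn or Mandelbrot component of period $l$, and let $\lambda\to\lambda_*$ in $V$. An attracting cycle of period $l$ accumulates on a non-repelling cycle of $f$ which is not a critical fixed point. This must be the parabolic cycle, so $2n\mid l$. Since $x_0$ is only a double fixed point of $f^l$, the attracting cycle contains one of the two fixed points above, and $l=2n$. Either $\delta(\lambda)>0$, or $\delta(\lambda)<0$ and $V$ is a Mandelbrot component. Taking $V=H$ gives $\{\delta>0\}\subset H$, and the last assertion follows.
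\end{proof}

The last assertion of the next proposition is obtained in \cite[Lemmas 6.8, 10.2]{LM} by parabolic implosion. We need a version for one fixed basin at a time and at every point of the arc, and we deduce it from the stability of hyperbolic sets.

\begin{proposition}[Invisible Co-roots Give Invisible Arcs]\label{prop_criterion}
Let $B_r$ be a fixed basin of $f$ with $x_0\notin\partial B_r$, and let $k\geq0$. For all parameters near $\lambda_*$ in the complexified family, the $k$-th iterates of the free critical points lie outside the corresponding fixed basin.

If $x_0$ is invisible, then the only hyperbolic components that can contain $\lambda_*$ in their closure are $H$ and Mandelbrot components of period $2n$. In particular, the arc through $\lambda_*$ is invisible.
\end{proposition}

\begin{proof}
The closure of the postcritical set of $f$ meets the Julia set only in the parabolic cycle. It is therefore disjoint from the compact forward invariant set $K=\partial B_r$. The map $f$ strictly expands the hyperbolic metric of its complement, so $K$ is a hyperbolic set. Such a set persists \cite[\S1]{Sh}: for nearby maps there are embeddings $j_\lambda:K\to J(f_\lambda)$ that tend uniformly to the inclusion as $\lambda\to\lambda_*$.

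Let $v$ be the $k$-th iterate of a free critical point of $f$. It lies in the parabolic basin, so $K$ separates $v$ from $r$. By Borsuk's criterion, a compact set separates two points of the sphere exactly when its inclusion into their complement is not null-homotopic. This property survives a small perturbation of the inclusion and of the two points. Thus $j_\lambda(K)$ separates the continuations of $v$ and $r$, which proves the first assertion.

For each principal or capture component there are one $k$ and one fixed basin such that $f_\lambda^k(c_\lambda)$ lies in that basin throughout the component. If $x_0$ is invisible, the first assertion shows that no such component accumulates at $\lambda_*$. Lemma~\ref{lem_trans} deals with the other components.
\end{proof}

\part{The Family $\cN$}\label{part_newton}

\section{Invariant trees in the dynamical plane}\label{sec_trees}

Let $N=N_a$ be the center of a Tricorn component of period $2n$, and let $z_i=N^i(c_a)\in U_i$. We use the following facts from \cite[Propositions 2.3, 2.4]{LM}. The finite poles of $N$ are a point $p\in(-1,1)$ and a conjugate pair $u\in\bH$, $\bar u$. The basin $B_a$ lies in $\bH$. The internal rays of $B_1$ at angles $0$ and $\frac12$ are $(1,+\infty)$ and $(p,1)$, and those of $B_{-1}$ are $(-\infty,-1)$ and $(-1,p)$.

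We denote the open internal rays by $R_{\pm1}(t)$. Angles in both basins are oriented so that $R_{\pm1}(t)\subset\bH$ for $0<t<\frac12$. Then $N(R_{\pm1}(t))=R_{\pm1}(2t)$ and $\iota(R_{\pm1}(t))=R_{\pm1}(-t)$. The reflection $z\mapsto-\bar z$ conjugates $N_a$ to $N_{-\bar a}$ and exchanges $R_1(t)$ with $R_{-1}(t)$.

Let $\epsilon_i=0$ if $z_i\in\bH$, and $\epsilon_i=1$ otherwise. The \emph{angle} of the center is
$$\theta=\sum_{i\geq0}\epsilon_i2^{-i-1}.$$
We write $\theta_i=2^i\theta\bmod1$. The centers $a$ and $-\bar a$ have the same angle.

\begin{lemma}[One Contact Point]\label{lem_angle}
Let $r=\pm1$. If $\overline{U_0}\cap\overline{B_r}$ is non-empty, then it consists of a single co-root. This co-root is the landing point of $R_r(\theta)$, and $\theta\in\Theta_n$.
\end{lemma}

\begin{proof}
If $\infty$ were on some $\partial U_i$, it would be on all of them and would be a root. So neither $\infty$ nor $p$ lies on any $\partial U_i$, and each $\overline{U_i}$ lies in an open half-plane.

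Since $N$ is hyperbolic, every point of $\partial B_r$ is the landing point of a ray. If $R_r(t)$ lands on $\partial U_0$, then $R_r(2^it)$ lands on $\partial U_i$, so it lies in the same half-plane as $z_i$. The binary digits of $t$ are therefore the $\epsilon_i$, and $t=\theta$. Thus $\overline{U_0}\cap\overline{B_r}$ is a single point. It is fixed by $g$, hence it is a co-root and has exact period $2n$. Since also $\epsilon_0=0$ and $\epsilon_{i+n}=1-\epsilon_i$, we get $\theta\in\Theta_n$.
\end{proof}

In this situation we say that the center is \emph{attached to $B_r$}. For the rest of the section, suppose that it is attached to $B_1$ at the co-root $x_0$, and put $x_i=N^i(x_0)$.

Let $\ell_i$ be the closed arc that runs from $1$ along $R_1(\theta_i)$ to $x_i$, and then along an internal ray of $U_i$ to $z_i$. For $r\in\{1,a,-1,\bar a\}$, let $e_r$ be the closure of the fixed internal ray of $B_r$. It joins $r$ to $\infty$. The union
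$$T=e_1\cup e_a\cup e_{-1}\cup e_{\bar a}\cup\bigcup_i\ell_i$$
is a tree with vertex set $X=\{\infty,\pm1,a,\bar a\}\cup\{z_i\}$. The map $N$ restricts to a homeomorphism of $T$ that preserves each $e_r$ and sends $\ell_i$ to $\ell_{i+1}$. All critical values lie in $X$. So $T'=N^{-1}(T)$ is a connected graph, and each of its four faces is mapped homeomorphically onto $\hat\C\setminus T$.

\begin{lemma}[The Preimage of the Tree]\label{lem_graph}
The graph $T'$ is the union of:
\begin{enumerate}
\item the tree $T$;
\item the interval $[-1,1]$, which $p$ divides into lifts of $e_{-1}$ and $e_1$;
\item an arc $A\subset\bH$ from $a$ to $z_0$, which $u$ and a point $b_1\in N^{-1}(1)$ divide into lifts of $e_a$, $e_1$ and $\ell_1$, in this order, together with the mirror image of $A$;
\item pendant edges, attached at $1,p,u,\bar u,b_1,\bar b_1$ and ending at distinct leaves.
\end{enumerate}
Up to isomorphism, the graphs $T\subset T'$, the cyclic orders at their vertices, and the graph map $N:T'\to T$ depend only on $\theta$.
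\end{lemma}

\begin{proof}
The circle $\R\cup\{\infty\}$ consists of the four edges in $e_1\cup e_{-1}\cup[-1,1]$. Every other edge of $T'$ therefore has its interior in an open half-plane. The only real preimage of $1$ is the critical point $1$, so the other preimages form a conjugate pair $b_1\in\bH$, $\bar b_1$.

Both lifts of $e_1$ at $1$ are real. Hence the lift of $e_1$ starting at $u$ ends at $b_1$.

The second lift of $e_a$ at $a$ runs in $\bH$ to a pole. This pole is not $\infty$, where $N$ is locally injective. It is not $p$ either, because $N$ has positive residue $-P_a(p)/P_a''(p)$ at $p$, and so exchanges the half-planes near $p$. Thus the lift ends at $u$.

The second lift of $\ell_1$ at $z_0$ runs in $\bH$ to $1$ or to $b_1$. It could reach $1$ only at the angle $\theta+\frac12$, which points into the lower half-plane. Thus it ends at $b_1$. This gives (3).

Items (1)--(3) contain all four lifts of $e_1$, all edges at $\infty$, and both edges at each of the critical points $-1,a,\bar a,z_0,z_n$. Every edge of $T$ other than $e_1$ joins $1$ or $\infty$ to a leaf, and a non-critical preimage of a leaf is a leaf. This gives (4).

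At $p,u,\bar u,b_1,\bar b_1$ the map is a local homeomorphism, so the edges there and their cyclic order are read off from $T$. At $1$, the lifts of $\ell_{i+1}$ have angles $\theta_i$ and $\theta_i+\frac12$, and the lifts of $e_1$ have angles $0$ and $\frac12$. The cyclic order at $\infty$ is fixed by $e_a\setminus\{\infty\}\subset\bH$. All other vertices have valence at most two. This proves the last assertion.
\end{proof}

The Jordan curve $e_1\cup\ell_0\cup A\cup e_a$ bounds a domain $\Phi\subset\bH$. We will use twice that
\begin{equation}\label{eq_phi}
-1\notin\overline\Phi,\quad\text{and near $1$ the domain $\Phi$ is the sector of angles in $(0,\theta)$.}
\end{equation}

The next criterion is analogous to the description by Head's angle of the common boundary of two basins of a cubic Newton map \cite{T,RWY}.

\begin{proposition}[Contact with Both Basins]\label{prop_both}
A center attached to $B_1$ is also attached to $B_{-1}$ if and only if its angle is minimal. In that case the two basins touch $U_0$ at different co-roots.
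\end{proposition}

\begin{proof}
For $i\neq0$, the arc $\ell_i$ meets $\partial\Phi$ only at $1$. By \eqref{eq_phi}, we have $z_i\in\Phi$ if and only if $0<\theta_i<\theta$.

Suppose that $\theta$ is not minimal, so that $z_i\in\Phi$ for some $i\neq0$. The set $N(\partial\Phi)=e_1\cup\ell_1\cup e_a$ misses both $\overline{U_{i+1}}$ and $B_{-1}$. Hence $\partial\Phi$ misses both $\overline{U_i}$ and $B_{-1}$. It follows that $\overline{U_i}\subset\Phi$ and $B_{-1}\cap\Phi=\emptyset$. So $\overline{B_{-1}}$ is disjoint from $\overline{U_i}$, and by forward invariance it is disjoint from $\overline{U_0}$.

Now suppose that $\theta$ is minimal. Let $\Psi_0$ be the face of $T'$ that lies in $\bH\setminus\overline\Phi$. It is dense in this set. Put $\Psi_1=\iota(\Psi_0)$ and $\Omega=\hat\C\setminus T$, and let $\psi_j:\Omega\to\Psi_j\subset\Omega$ be the corresponding inverse branches of $N$.

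No $z_i$ lies in $\Phi\cup\iota(\Phi)$, so $U_i$ meets $\Psi_{\epsilon_i}$. Since $U_{i+1}\setminus T$ is connected, $\psi_{\epsilon_i}$ maps it into $U_i$. The ray $R_{-1}(\theta_i)$ avoids $T'$ and starts at $-1$, so by \eqref{eq_phi} it also lies in $\Psi_{\epsilon_i}$. Consequently,
$$G=\psi_{\epsilon_0}\circ\dots\circ\psi_{\epsilon_{n-1}}\circ\iota:\Omega\to\Omega$$
is an inverse branch of $g$ that maps each of $U_0\setminus T$ and $R_{-1}(\theta)$ into itself. By continuity, it maps $\partial U_0\cap\Omega=\partial U_0\setminus\{x_0\}$ into itself.

Identify $\partial U_0$ with $\R/\Z$ so that $x_0=0$ and $g(t)=-2t$. On $(0,1)$, the branch $G$ is either $t\mapsto(1-t)/2$ or $t\mapsto1-t/2$. So it fixes a co-root $y\neq x_0$. This point is repelling for $N^{2n}$, hence attracting for $G^2$. By the Schwarz lemma, every orbit of $G^2$ in $\Omega$ converges to $y$. Starting on $R_{-1}(\theta)$, we conclude that $y\in\partial B_{-1}$.
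\end{proof}

\section{Constructing centers of visible tricorn components}\label{sec_centers}

Let $F$ be an orientation-preserving branched covering of the sphere, and let $X$ be a finite forward invariant set containing its critical values. Let $\Gamma$ be a multicurve, that is, a family of disjoint, pairwise non-homotopic simple closed curves in $\hat\C\setminus X$, each with at least two points of $X$ on either side. The entry of its Thurston matrix at $(\gamma',\gamma)$ is the sum of $1/\deg(F|_{\tilde\gamma})$ over the components $\tilde\gamma$ of $F^{-1}(\gamma)$ homotopic to $\gamma'$. We call $\Gamma$ an \emph{irreducible obstruction} if this matrix is irreducible and has spectral radius at least one.

\begin{theorem}[Thurston \cite{DH,BCT}; Rees--Shishikura \cite{CPT}]\label{thm_thurston}
Suppose that $F$ has hyperbolic orbifold.
\begin{enumerate}
\item If there is no irreducible obstruction, then there are a rational map $N$ and orientation-preserving homeomorphisms $h_0,h_1$, isotopic relative to $X$, with $h_0\circ F=N\circ h_1$. Whenever such data exist, the pair $(N,h_0|_X)$ is unique up to a M\"obius change of coordinate.
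\item If moreover $F$ is holomorphic near its critical cycles, then there is a continuous map $\pi$ of the sphere with $\pi\circ F=N\circ\pi$. It agrees with $h_0$ on the postcritical set and is conformal near the critical cycles.
\end{enumerate}
\end{theorem}

Our maps have four critical fixed points, so their orbifolds are hyperbolic.

\begin{proposition}[One Center for Each Angle]\label{prop_centers}
For every $\theta\in\Theta_n$ there is exactly one center of a Tricorn component that is attached to $B_1$ and has angle $\theta$. Its period is $2n$.
\end{proposition}

\begin{proof}
\emph{Uniqueness.} Let $N$ and $\tilde N$ be two such centers. Choose an orientation-preserving homeomorphism $h_0$ of the sphere that induces the isomorphism $T\to\tilde T$ of Lemma~\ref{lem_graph}. By that lemma it lifts to a homeomorphism $h_1:T'\to\tilde T'$ preserving cyclic orders. Such a map matches up the faces, and each face is mapped homeomorphically onto the complement of the tree. So $h_1$ extends to the sphere with $h_0\circ N=\tilde N\circ h_1$. Both $h_0$ and $h_1$ send each edge of $T$ to the corresponding edge of $\tilde T$. By Alexander's trick they are isotopic relative to $X$. They fix $\pm1$ and $\infty$, so $N=\tilde N$ by Theorem~\ref{thm_thurston}.

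\smallskip
\emph{A topological model.} We draw the graphs of Lemma~\ref{lem_graph} symmetrically with respect to $\iota$, keeping the same names. Take $e_{\pm1}$ and $[-1,1]$ on the real line, $e_a$ on the imaginary axis, and for $\ell_i$ a short segment leaving $1$ at angle $\theta_i$. Join $a$ to $z_0$ by an arc $A$ with interior in $\bH\setminus T$, mark $u$ and $b_1$ on it, and add its mirror image. The vertices $p,u,\bar u,b_1,\bar b_1$ now have valence two, so the pendant edges can be added there in the prescribed cyclic orders. At $1$ we add them at the angles $\theta_i+\frac12$.

We obtain a connected plane graph $T'$ with two faces in each half-plane, and a graph map $F:T'\to T$. This map respects cyclic orders. It wraps twice around at $\pm1,a,\bar a,z_0,z_n$, and once at the other vertices. So the boundary walk of each face covers the boundary walk of $\hat\C\setminus T$. There are four faces and every edge of $T$ has four preimages, so each of these coverings has degree one. Extending homeomorphically over the faces, we get a branched covering $F$ of degree four that commutes with $\iota$.

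We may draw the edges straight near the finite points of $X$, with the two edges at $a$ opposite to each other, and likewise at $z_0$. We can then choose $F$ holomorphic near these points, with $F(z)=1+(z-1)^2$ near $1$. Both ends of $\ell_0$ are attracting for $F^{2n}$, and we arrange that $F^{2n}$ has exactly one other fixed point $x$ on $\ell_0$. Property \eqref{eq_phi} holds for the model.

\smallskip
\emph{Connecting the marked points.} Put $E_k=(F^{-k}(T)\setminus T)\cup X$. Since $F$ is a homeomorphism of $T$ preserving $X$, we have $E_k\cup F^{-1}(E_k)\subset E_{k+1}$. Write $v\sim v'$ if $v$ and $v'$ are joined by a path in some $E_k$. We claim that all points of $X\setminus\{\infty\}$ are equivalent.

Let $b_{-1}\in\bH$ be the endpoint of the lift of $e_{-1}$ at $u$. From $E_1$ we see that $1\sim-1$ and $a\sim b_{-1}\sim b_1\sim z_0$. Let $I_0=[-1,1]$. Suppose that $I_j\subset E_{j+1}$ is an arc from $1$ to $-1$ that leaves $1$ at angle $2^{-j-1}$ and has interior disjoint from $T$. Let $I_{j+1}\subset E_{j+2}$ be its lift leaving $1$ at angle $2^{-j-2}$. The interior of $I_{j+1}$ lies in a face of $T'$ contained in $\bH$, so $I_{j+1}$ ends at $-1$ or at $b_{-1}$. In the first case we repeat the construction. By \eqref{eq_phi}, the first case is impossible once $2^{-j-2}<\theta$. Hence $1\sim b_{-1}$.

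By symmetry, the points $-1,a,\bar a,z_0$ and all preimages of $1$ are now equivalent to $1$. A path from $z_{i+1}$ to $1$ lifts to a path from $z_i$ to a preimage of $1$. Going backwards around the cycle, we get $z_i\sim1$ for all $i$. This proves the claim.

\smallskip
\emph{There is no obstruction.} We count intersections as in \cite{PT}, a method also used in \cite[\S5]{LM}. Let $\Gamma$ be an irreducible obstruction. Represent each $\gamma\in\Gamma$ by a curve that meets $T$ in the least possible number $|\gamma|$ of points. Since $T$ is connected and contains $X$, we have $|\gamma|>0$.

The components of $F^{-1}(\gamma)$ meet $T$ in $|\gamma|$ points altogether. If one of them is homotopic to $\gamma'\in\Gamma$, then $|\gamma'|\leq|\gamma|$. By irreducibility, $|\gamma|$ is constant on $\Gamma$. Hence exactly one component of each $F^{-1}(\gamma)$ is homotopic to a curve of $\Gamma$. The Thurston matrix is thus a weighted cyclic permutation. Its spectral radius is at least one, so all these components map with degree one.

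For arbitrarily large $k$, there is therefore a component $\gamma'$ of $F^{-k}(\gamma)$ that is homotopic to $\gamma$ and maps onto it with degree one. It meets $F^{-k}(T)$ in exactly $|\gamma|$ points, and it meets $T$ in at least that many. So it avoids $E_k$. By the claim, for large $k$ all of $X\setminus\{\infty\}$ lies on one side of $\gamma'$. This is a contradiction.

\smallskip
\emph{Identifying the rational map.} Take $N,h_0,h_1,\pi$ from Theorem~\ref{thm_thurston}, normalized so that $h_0$ fixes $\pm1$ and $\infty$. The maps $\iota h_j\iota$ give an equivalence between $F$ and $\iota N\iota$. By uniqueness, both $N$ and $h_0|_X$ commute with $\iota$. The five fixed points of $N$ are thus $\infty$ and four critical points $r$, namely $\pm1$ and a non-real conjugate pair. Comparing poles and residues gives $1/(z-N(z))=\sum_r1/(z-r)$, so $N$ is the Newton map with these roots. Its free critical points are distinct and conjugate, and they lie on one cycle of period $2n$. So $N$ is the center of a Tricorn component of $\cN$.

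By uniqueness of the B\"ottcher coordinate in degree two, $\pi$ maps an initial segment of $\ell_0$ into $R_1(\theta)$. The open sub-arc of $\ell_0$ between $1$ and $x$ is attracted to $1$ along $\ell_0$ under $F^{2n}$. Its image under $\pi$ is therefore a connected subset of the countably many rays of $B_1$ that eventually map to $R_1(\theta)$. Hence this image lies in $R_1(\theta)$. The sub-arc between $x$ and $z_0$ is mapped into the Fatou component $U$ of the free critical point $\pi(z_0)$. So $R_1(\theta)$ lands at $\pi(x)\in\partial U$. In particular $U\subset\bH$, that is, $U=U_0$. By the proof of Lemma~\ref{lem_angle}, the angle of $N$ is $\theta$.
\end{proof}

\section{Proof of Theorem \ref{thm_newton}}

\begin{proof}[Proof of Theorem \ref{thm_newton}]
By Propositions~\ref{prop_coroots} and~\ref{prop_criterion}, an arc $\cC_k$ meets $\partial\cH_{\pm1}$ if and only if $p_k\in\partial B_{\pm1}$ at the center. The arc is visible if and only if this holds for one of the two signs.

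Let $H_\theta$ be the component whose center is given by Proposition~\ref{prop_centers}. That proposition and Lemma~\ref{lem_angle} show that $\theta\mapsto H_\theta$ is the required bijection. By reflection, the components with centers attached to $B_{-1}$ are exactly the $H_\theta^*$. This proves (3).

Each of $B_1$ and $B_{-1}$ accounts for at most one co-root, by Lemma~\ref{lem_angle}. The center of $H_\theta^*$ has angle $\theta$, so $H_\theta=H_{\theta'}^*$ forces $\theta=\theta'$. Thus the center of $H_\theta$ is attached to $B_{-1}$ if and only if $H_\theta=H_\theta^*$. Statements (1) and (2) now follow from Proposition~\ref{prop_both}.

It remains to count. The equation $2^nt=-t$ has $2^n$ non-zero solutions in $\R/\Z$. They are the angles $\pm\theta$ with $\theta\in\Theta_{n/k}$, where $k$ is an odd divisor of $n$. M\"obius inversion gives $|\Theta_n|=ns_n$. The angles $\pm\theta$ with $\theta\in\Theta_n$ form $s_n$ orbits, and each orbit contains one minimal angle. So $s_n$ angles in $\Theta_n$ are minimal, and $(n-1)s_n$ are not.
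\end{proof}

\part{The Family $\cA$}\label{part_cubic}

\section{Proof of Theorem \ref{thm_cubic}}

We cut the sphere along pairs of rays that join $0$ to $\infty$. Points at which such pairs land are the bi-visible points of \cite[\S6]{BBM1}. The idea is that each $U_i$ has to reach across its sector, which produces a root.

\begin{proposition}[No Visible Co-roots]\label{prop_cubic}
For the center $f=f_q$ of a Tricorn component of $\cA$, no co-root lies on $\partial B_0$.
\end{proposition}

\begin{proof}
Let $2n$ be the period, and suppose that a co-root $x_0\in\partial U_0$ lies on $\partial B_0$. Put $x_i=f^i(x_0)$ and $z_i=f^i(c_q)$. The points $x_i$, $i\in\Z/2n$, are distinct, repelling, and fixed by $g$.

\smallskip
\emph{The sectors.} The angles of the internal rays of $B_0$ landing at $x_0$ form a non-empty compact set. An expanding map of the circle sends this set injectively into itself, so the set is finite. The map $f^{2n}$ preserves the cyclic order at $x_0$ and fixes the internal ray of $U_0$ landing there. Hence it fixes each of these rays. Choose one of them, $R$, and put
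$$M_0=\overline{R\cup g(R)},\qquad M_i=f^i(M_0),\qquad M=\bigcup_iM_i .$$
Each $M_i$ is an arc from $0$ to $\infty$ through $x_i$, and distinct arcs meet only at their ends. The map $f$ is a homeomorphism of $M$, and $\eta(M_i)=M_{i+n}$.

The complement of $M$ consists of $2n$ Jordan domains, which we call sectors. Let $S_i$ be the sector containing $U_i$. Since $f$ preserves orientation at the points $x_i$, either every $S_i$ lies on the left of $M_i$, or every $S_i$ lies on the right of $M_i$. So the $S_i$ are distinct, and $\eta(S_i)=S_{i+n}$. The boundary of $S_i$ is $M_i\cup M_{s(i)}$ for some $s(i)\neq i$. Put $y_i=x_{s(i)}$.

\smallskip
\emph{The preimage of $M$.} The zero $q$ and the pole $\eta(q)$ are not in $M$, because $f$ is injective on $M$. They lie in different sectors, because $\eta$ preserves no sector.

The arc $M_{i+1}$ has three lifts. Two start at $0$ and one at $q$. Two end at $\infty$ and one at $\eta(q)$. One lift is $M_i$, and the other two have interiors disjoint from $M$. So no lift joins $q$ to $\eta(q)$. It follows that one of the other two lifts joins $0$ to $\eta(q)$, and the last joins $q$ to $\infty$.

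This holds for all $i$. Therefore the part of $f^{-1}(M)$ inside a sector accumulates on the boundary of that sector in at most one point, which is $0$ or $\infty$. Hence a single component $S_i'$ of $S_i\setminus f^{-1}(M)$ is adjacent to all of $\partial S_i\setminus\{0,\infty\}$. It contains $U_i$, so $f$ maps it properly onto $S_{i+1}$. In particular $f(M_{s(i)})=M_{s(i+1)}$, and $f(y_i)=y_{i+1}$.

The only possible critical value in the disk $S_{i+1}$ is $z_{i+1}$. So $z_{i+1}$ has just one preimage in $S_i'$, and
\begin{equation}\label{eq_unique}
f^{-1}(U_{i+1})\cap S_i'=U_i.
\end{equation}

\smallskip
\emph{A second contact point.} Let $D_i$ be $S_i$ slit along the closed internal ray from $z_i$ to $x_i$. It is simply connected and contains no critical value. The local inverse of $f$ that sends $y_{i+1}$ to $y_i$ therefore continues to a branch $\psi_i:D_{i+1}\to S_i'\cap D_i$. Consider
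$$G=\psi_0\circ\dots\circ\psi_{n-1}\circ\eta:D_0\to D_0.$$
Near $y_0$, it agrees with the local inverse of $g$ fixing $y_0$. So $G^{2k}\to y_0$ on a non-empty open subset of $D_0$. By Montel's theorem and the identity theorem, this convergence holds throughout $D_0$.

By \eqref{eq_unique}, the map $G$ sends $U_0\cap D_0$ into itself. Hence $x_{s(0)}=y_0\in\partial U_0$, and so $x_0\in\partial U_{-s(0)}$. Thus $x_0$ is a root, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cubic}]
By Proposition~\ref{prop_coroots}, every bounded arc corresponds to a co-root. By Propositions~\ref{prop_cubic} and~\ref{prop_coroots}(3), this co-root is invisible at the center, and hence along the arc. Proposition~\ref{prop_criterion} shows that the arc is invisible.
\end{proof}

\part{Counting Invisible Tricorns}\label{part_count}

\section{The repelling equator at an invisible parabolic point}

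Let $\cC$ be an invisible bounded arc of a component of period $2n$ in either family. Put $\lambda_*=\lambda(0)$ and $f=f_{\lambda_*}$. The parabolic point $x_0\in\partial U_0$ is an invisible co-root, by Propositions~\ref{prop_coroots} and~\ref{prop_cubic}. Let $\delta$ be as in Lemma~\ref{lem_trans}.

By \eqref{eq_mult}, the theory of perturbed Fatou coordinates applies on $\{\delta\leq0\}$ near $\lambda_*$. We use it in the following form; see \cite{D}, and \cite[\S4]{HS}, \cite[\S2]{IM}, \cite[\S6.1]{LM} for the antiholomorphic normalization. The inverse $\chi_\lambda$ of the outgoing Fatou coordinate depends continuously on $\lambda\in\{\delta\leq0\}$. After a real translation, it is defined and injective on
$$Z=\{\zeta:|\re\zeta|<2,\ |\im\zeta|<1\}.$$
There is a continuous function $\tau$ on $\{\delta<0\}$ such that
\begin{equation}\label{eq_transit}
f_\lambda^{2nk}(c_\lambda)=\chi_\lambda(\tau(\lambda)+k)\qquad\text{whenever }\tau(\lambda)+k\in Z.
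\end{equation}
Its real part is the lifted phase, and its imaginary part is the incoming height of the critical point. Thus
\begin{equation}\label{eq_phase}
\re\tau(\lambda)\to-\infty\quad\text{and}\quad\im\tau(\lambda)\to h\qquad\text{as }\lambda\to\lambda(h).
\end{equation}

We need a Julia point whose height is crossed by the critical height as the parameter moves along $\cC$.

\begin{lemma}[Crossing of Heights]\label{lem_cross}
There is a point $w\in J(f)\cap\chi_{\lambda_*}(Z\cap\R)$ such that the height $y(h)=\im\chi_{\lambda(h)}^{-1}(\phi_h(w))$ satisfies $y(\epsilon)<\epsilon$ and $y(-\epsilon)>-\epsilon$ for all small $\epsilon>0$.
\end{lemma}

\begin{proof}
Suppose first that the repelling equator avoids $J(f)$. Then it lies in a Fatou component having $x_0$ on its boundary, and by invisibility this component is $U_0$. The attracting and repelling equators together form an arc through $x_0$. Close this arc inside $U_0$ to a Jordan curve. The connected set $\partial U_0\setminus\{x_0\}$ lies on one side of the curve. But near $x_0$, the map $g$ reverses orientation and preserves each equator, so it exchanges the two sides. As $g$ also preserves $\partial U_0$, this is impossible.

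By invariance, there is therefore $\zeta_0\in[0,\frac12)$ with $w=\chi_{\lambda_*}(\zeta_0)\in J(f)$. The conjugacy $\phi_h$ induces a quasiconformal map $\hat\phi_h$ between the repelling cylinders $\C/\Z$. It commutes with $\zeta\mapsto\bar\zeta+\frac12$, so
$$2y(h)=\im\big(\hat\phi_h(\zeta_0)-\hat\phi_h(\zeta_0+\tfrac12)\big).$$
The right-hand side depends only on the Beltrami coefficient of $\hat\phi_h$. By the Ahlfors--Bers theorem, $y$ is real-analytic. Replacing $w$ by $g(w)$ replaces $y$ by $-y$, so we may assume that $y'(0)\leq0$. Since $y(0)=0$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm_count}}

As in \cite[Lemma 6.7]{LM}, we steer the critical orbit through the gate onto a preimage of the other free critical point. Lemma~\ref{lem_cross} allows us to reach exponentially many preimages with a single transit time.

\begin{proof}[Proof of Theorem \ref{thm_count}]
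We may assume that $\kappa>2$, and we may shrink $\cW$. Fix $\kappa_1\in(\kappa,d)$.

\smallskip
\emph{Step 1: many persistent preimages.} Choose a point $x\in J(f)$ outside the parabolic cycle. Choose disks $D'\Subset D\Subset\hat D$ centered at $x$, with the closure of $\hat D$ disjoint from the closure of the postcritical set. All branches of $f^{-r}$ are defined on $\hat D$. By Fatou's shrinking lemma, the diameters of their images tend uniformly to zero as $r\to\infty$.

The map $f$ has no exceptional point, so $f^{r_0}(D')=\hat\C$ for some $r_0$. Hence at least $d^{r-r_0}$ branches of $f^{-r}$ send $x$ into $D'$. Fix $r$ so large that these branches send $\overline D$ into $D$, and that $d^{r-r_0}>\kappa_1^r$.

The point $\sigma(c_{\lambda_*})$ is not postcritical. So for each $l$ with $r_0\leq l<r_0+r$, we can choose a simple solution in $D$ of $f^l(z)=\sigma(c_{\lambda_*})$. Shrink $\cW$ so that these finitely many branches and solutions persist over $\cW$. Different branches have disjoint images. Composing them, we obtain a constant $C>0$ and, for every $l\geq r_0$, at least $C\kappa_1^l$ continuous functions $\xi:\cW\to D$ with disjoint graphs such that
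\begin{equation}\label{eq_xi}
f_\lambda^l(\xi(\lambda))=\sigma(c_\lambda),\qquad f_\lambda^i(\xi(\lambda))\text{ is not critical for }0\leq i<l-r_0-r.
\end{equation}

\smallskip
\emph{Step 2: reaching every graph.} We claim that there is an integer $K$ such that, for every continuous $\xi:\cW\to D$, the equation $f_\lambda^K(c_\lambda)=\xi(\lambda)$ has a solution in $\cW$.

Take $w$ and $\epsilon$ as in Lemma~\ref{lem_cross}, with $\epsilon$ so small that for $|h|\leq\epsilon$ we have
$$\lambda(h)\in\cW,\qquad\phi_h(\hat D)\supset\overline D,\qquad\phi_h(w)\in\chi_{\lambda(h)}(Z).$$
The preimages of $x$ are dense in $J(f)$. So there is a branch $\beta$ of some $f^{-j}$ on $\hat D$ whose image is as close to $w$ as we wish. Then $\beta_{\lambda(h)}=\phi_h\circ\beta\circ\phi_h^{-1}$ is a branch of $f_{\lambda(h)}^{-j}$ on a neighborhood of $\overline D$, with image uniformly close to $\phi_h(w)$.

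By Lemma~\ref{lem_trans}, we can thicken the arc $\lambda([-\epsilon,\epsilon])$ to a topological rectangle $\cR\subset\cW$. It has coordinates $(h,t)\in[-\epsilon,\epsilon]\times[0,1]$ in which $(h,0)$ is $\lambda(h)$, and $\delta<0$ for $t>0$. Choose the image of $\beta$ close enough to $w$, and then $\cR$ thin enough. The branches $\beta_\lambda$ then extend continuously over $\cR$, and
$$\omega(\lambda,z)=\chi_\lambda^{-1}(\beta_\lambda(z))\in Z$$
is defined on $\cR\times\overline D$. By Lemma~\ref{lem_cross} and \eqref{eq_phase}, we can also ensure that for $t>0$ and $z\in\overline D$, the number $\im(\tau(\lambda)-\omega(\lambda,z))$ is positive when $h=\epsilon$ and negative when $h=-\epsilon$.

Fix a positive integer $k$ with $\re\tau+k>2$ on the side $t=1$. By \eqref{eq_phase}, there is $t_0>0$ with $\re\tau+k<-2$ on $t=t_0$. For any continuous $\xi$, the Poincar\'e--Miranda theorem on $[-\epsilon,\epsilon]\times[t_0,1]$ gives a zero of
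$$\lambda\mapsto\tau(\lambda)+k-\omega(\lambda,\xi(\lambda)).$$
By \eqref{eq_transit}, this proves the claim with $K=2nk+j$.

\smallskip
\emph{Step 3: the periods.} Let $m$ be large, and apply Step 2 to the functions of Step 1 with $l=m-K$. Their graphs are disjoint, so we get at least $C\kappa_1^{m-K}$ distinct parameters in $\cW$ with $f_\lambda^m(c_\lambda)=\sigma(c_\lambda)$. Each is the center of a Tricorn component of some period $2m'$, where $m/m'$ is odd.

The orbit of $c_\lambda$ meets a critical point at every multiple of $m'$. If $m'\neq m$, one of these times lies in $[m/3,2m/3]$. For large $m$ this contradicts \eqref{eq_xi}. So all these components have period $2m$.

\smallskip
\emph{Step 4: invisibility.} In $\cN$, Theorem~\ref{thm_newton} shows that only $(2m-1)s_m\leq2^m$ components of period $2m$ are visible. For large $m$ we have $C\kappa_1^{m-K}-2^m\geq\kappa^m$, as required.

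In $\cA$, by Theorem~\ref{thm_cubic} it is enough to exclude tongues. By Proposition~\ref{prop_criterion}, the basins $B_0$ and $B_\infty$ contain no free critical point for parameters near $\lambda_*$ in the complexified family. Their B\"ottcher coordinates define a holomorphic motion of $B_0\cup B_\infty$, which extends to the closure by the $\lambda$-lemma. We may therefore assume from the start that the cardinality of $\partial B_0\cap\partial B_\infty$ is constant on $\cW$.

This intersection is forward invariant, and it is non-empty whenever there is no Herman ring \cite[\S6]{BBM1}. On a tongue, the ring of Proposition~\ref{prop_coroots}(2) confines it to the cycle of roots. Its cardinality is then the period of the tongue. So all tongues meeting $\cW$ have the same period, and for large $m$ none of our components is a tongue.

\smallskip
\emph{Step 5: capture components.} Repeat Steps 1 and 2 with $\sigma(c_\lambda)$ replaced by a non-fixed preimage of a critical fixed point. For every large $m$, we get a postcritically finite hyperbolic parameter in $\cW$ at which $c_\lambda$ lands on that fixed point after exactly $m+1$ steps. A fixed basin of a postcritically finite map contains no critical point besides its fixed point. So these parameters are the centers of infinitely many distinct capture components.
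\end{proof}

\end{document}
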